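\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}[1]{\mathbf{1}(#1)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\incr}{incr}
\DeclareMathOperator{\decr}{decr}

\title[Flip graphs of diagonal rectangulations]{The asymptotic diameter of the flip graph of diagonal rectangulations}
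\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the flip graph of diagonal rectangulations with $n$ rectangles, in which all edge flips are allowed, has diameter $4n-O(\sqrt n)$. We also study the subgraph given by the flips of Law and Reading, which is the cover graph of the Baxter lattice and the graph of the weak rectangulotope. We show that its diameter lies between $4n-O(\sqrt n)$ and $9n/2$, improving the upper bound $11n$ of Ackerman \textit{et al.} The proofs use explicit potential functions on pairs of twin binary trees.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Flip graphs record how the objects of a combinatorial family can be transformed into one another by local changes, and the diameter is one of their basic invariants. The classical example is the rotation graph of binary trees with $n$ nodes, which is the graph of the associahedron. Sleator, Tarjan and Thurston \cite{STT} used hyperbolic geometry to show that its diameter is $2n-6$ for large $n$. Dehornoy \cite{Dehornoy} obtained the lower bound $2n-O(\sqrt n)$ combinatorially, and Pournin \cite{Pournin} proved the exact formula for all $n\geq 11$. The diameter is also known exactly for associahedra of type $D$ \cite{CeballosPilaud}, and up to an error of order $\sqrt n$ for cyclohedra \cite{PourninCyclo}.

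Diagonal rectangulations are the dissections of a square into rectangles that all meet a fixed diagonal. They are counted by the Baxter numbers, and correspond to pairs of twin binary trees \cite{DulucqGuibert,FFNO}. They also encode the classes of permutations under the Baxter congruence, which is the meet of the sylvester congruence and its dual \cite{Giraudo,LawReading}. Law and Reading \cite{LawReading} described the cover graph $\cG_n$ of the quotient lattice by means of flips, and realised it as the graph of the Minkowski sum of two opposite associahedra. This polytope is now called the weak rectangulotope \cite{CardinalPilaud}. Cardinal, Sacrist\'an and Silveira \cite{CSS} classified all the edge flips that turn one diagonal rectangulation into another. These form the flip graph $\cF_n$ of diagonal rectangulations with $n$ rectangles, of which $\cG_n$ is a spanning subgraph.

The graph $\cG_n$ is also the flip graph of the rectangulations of $n-1$ points on a diagonal. In that setting, Ackerman \textit{et al.} \cite[Section~4]{Ackerman} proved that its diameter is at most $11(n-1)$, and this bound passes to $\cF_n$.\footnote{We also recall an upper bound of $8n+O(1)$ for $\cF_n$ in connection with \cite{CSS}, but have not been able to confirm this reference.} Forgetting one of the twin trees gives the lower bound $2n-6$ for $\cG_n$, when $n\geq 11$. This argument does not apply to $\cF_n$, where one flip can have the effect of arbitrarily many rotations.

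Here we determine the diameter of $\cF_n$ asymptotically, by showing that it lies between $4n-34\sqrt n-36$ and $4n-7$. For $\cG_n$, we obtain the same lower bound and the upper bound $(9n-15)/2$. The leading constant for this subgraph remains undetermined. Section~\ref{section:preliminaries} collects the background on trees and rectangulations, and in Section~\ref{section:flips} we express every flip as an operation on twin trees.

The upper bounds are proved in Section~\ref{section:upper}. As in \cite{Ackerman}, we first break up the runs of parallel segments along the diagonal, and then treat the two sides independently. We make the segments alternate exactly, which can be done in two ways, and control the combined cost of the two with a weight function.

Section~\ref{section:lower} contains the lower bound. We define a statistic on binary trees that a rotation changes by at most $2$. The twin condition then shows that, even when a flip alters both trees, the difference of their statistics changes by at most $2$. We put the bounds together and derive some consequences in Section~\ref{section:diameters}.

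\section{Preliminaries}\label{section:preliminaries}

Throughout, $n\geq 2$ and $[n]=\{1,\dots,n\}$. We write $\ind{E}$ for $1$ if the statement $E$ holds, and $0$ otherwise. For further background on twin binary trees, see \cite{FFNO,Giraudo}; on rectangulations, see \cite{CSS,LawReading}.

\subsection{Binary trees and rotations}

By a \emph{tree} we mean a binary search tree with node set $[n]$. A \emph{leaf} is a node with no children. We denote the sizes of the left and right subtrees of a node $i$ of $T$ by $\lambda_T(i)$ and $\rho_T(i)$. The \emph{frame} of $i$ is the triple
\[
(a,i,b),\qquad\text{where } a=i-\lambda_T(i)-1 \text{ and } b=i+\rho_T(i)+1 .
\]
Each of its \emph{outer entries} $a$ and $b$ is a proper ancestor of $i$, or else one of $0$ and $n+1$. The frames are the triangles of the usual triangulation of the polygon with vertices $0,\dots,n+1$ associated with $T$. The \emph{left spine} (resp.\ \emph{right spine}) of a subtree is the path from its root to its least (resp.\ greatest) node.

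Suppose that $i$ is the left child of $j$. \emph{Rotating} $i$ puts $i$ in the place of $j$, makes $j$ the right child of $i$, and makes the former right subtree of $i$ the left subtree of $j$. Rotating $j$ in the resulting tree is the inverse operation. Only the frames of $i$ and $j$ change, and they do so according to
\begin{equation}\label{eq:frames}
(a,i,j),\ (a,j,b)\quad\longleftrightarrow\quad (a,i,b),\ (i,j,b).
\end{equation}
The rotation is \emph{short} if $j=i+1$, and \emph{long} otherwise.

A \emph{gap} is a set $\{i,i+1\}$ with $1\leq i<n$, and its elements are its \emph{ends}. In any tree, exactly one of the following holds: $i$ has a right child and is an ancestor of $i+1$, or $i+1$ has a left child and is an ancestor of $i$. We call this the \emph{orientation} of the gap. A long rotation preserves all orientations. A short rotation reverses only the gap formed by its two nodes.

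\subsection{Pairs of twin binary trees}

A \emph{pair of twin binary trees}, or \emph{twin pair}, is a pair $(U,L)$ of trees in which every gap has opposite orientations. Equivalently, each $i<n$ has a right child in exactly one of the trees, and each $i>1$ has a left child in exactly one of the trees. Twin pairs have two symmetries: swapping $U$ and $L$, and \emph{mirroring} both trees by $i\mapsto n+1-i$.

For a sequence $x=(x_1,\dots,x_n)$ of distinct real numbers, let $\decr(x)$ (resp.\ $\incr(x)$) be the unique tree in which $x$ decreases (resp.\ increases) from parent to child. In $\decr(x)$, the outer entries of the frame of $i$ are the nearest positions on either side with a larger value, where these exist. If both exist, the parent of $i$ is the one with the smaller value. The dual statements hold for $\incr(x)$.

The twin pairs are exactly the pairs $(\decr(x),\incr(x))$; see \cite{Giraudo,LawReading} or \cite[Section~2]{CSS}. We call $x$ a \emph{height function} of the pair. Once it is chosen, the \emph{length} of the gap $\{i,i+1\}$ is $|x_i-x_{i+1}|$. The description of parents gives the following:

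\begin{lemma}\label{lemma:parent}
Suppose that $i$ has two children in one tree of a twin pair. Then $i$ is a leaf of the other tree, where its parent is the other end of the shorter of the two gaps containing $i$.
\end{lemma}

\subsection{Diagonal rectangulations and their flip graphs}

A \emph{rectangulation} is a dissection of a square into $n$ axis-parallel rectangles, no four of which share a point. Its \emph{vertices} are the corners of the rectangles, and they cut the sides of the rectangles into \emph{edges}. A \emph{segment} is a maximal straight union of edges not on the boundary of the square. Apart from the corners of the square, each vertex has one of the shapes $\top$, $\bot$, $\vdash$ and $\dashv$. We identify rectangulations that differ by a deformation preserving the order of the vertices along each segment.

A rectangulation is \emph{diagonal} if it can be drawn so that the north-west to south-east diagonal of the square passes through the interior of every rectangle. By \cite[Lemma~1]{CSS}, this is equivalent to the following condition:
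\begin{enumerate}
\item[(D)] no horizontal segment has a $\top$ to the west of a $\bot$, and no vertical segment has a $\vdash$ to the north of a $\dashv$.
\end{enumerate}

Number the rectangles of a diagonal rectangulation along the diagonal, starting from the north-west. Their north-east corners lie above the diagonal and, with the edges between them, form a tree $U$. In it, a left child lies to the west of its parent and a right child to the south. The south-west corners lie below the diagonal and form a tree $L$, with left children to the north and right children to the east. This gives a bijection between diagonal rectangulations and twin pairs $(U,L)$ \cite[Section~6]{FFNO}, by which we identify the two families. The symmetries of twin pairs correspond to the reflections in the two diagonals of the square.

We now recall the flips of \cite[Section~3]{CSS}. An edge not on the boundary is \emph{matched} at an endpoint if a collinear edge continues it there. If it is matched at neither endpoint, then it separates two rectangles whose union is a rectangle. A \emph{simple flip} cuts this union in the other direction instead, in such a way that the result is diagonal. If the edge is matched at exactly one endpoint $v$, we can delete it and prolong the perpendicular edge at $v$ until it meets a segment or the boundary. This operation is a \emph{flip} whenever its result is diagonal.

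The graph $\cF_n$ has the diagonal rectangulations as vertices and all of these flips as edges. The subgraph $\cG_n$ keeps only the \emph{Law--Reading flips}, which are the simple flips and the flips of edges that do not cross the diagonal \cite[Section~4.1]{CSS}.

\section{Flips of pairs of twin binary trees}\label{section:flips}

In this section, we translate flips into operations on trees. For Law--Reading flips, the translation is known \cite{CSS,Giraudo}. The remaining flips are characterised in \cite{CSS} through Baxter permutations, and to describe their effect on trees we need one more operation.

\begin{definition}
Let $T$ be a tree in which $i$ has a left child and has $i+1$ as its right child. The \emph{right shift} at $i$ contracts the edge between $i$ and $i+1$ to a single node, labelled $i+1$, and then attaches a new leaf $i$ as the right child of $i-1$. The \emph{left shift} at $i$ is the mirror image of this operation.
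\end{definition}

For $1<i<n$, the right shift at $i$ is a bijection onto the set of trees in which $i$ is a leaf and is the right child of $i-1$. A shift at $i$ reverses the two gaps containing $i$, and no others.

\begin{proposition}\label{prop:flips}
The flips of a twin pair are the following operations:
\begin{enumerate}
\item[\textup{(F1)}] a long rotation in one tree;
\item[\textup{(F2)}] a short rotation at the same gap in both trees;
\item[\textup{(F3)}] a right (resp.\ left) shift at some $i$ in one tree, together with the inverse of a right (resp.\ left) shift at $i$ in the other.
\end{enumerate}
The Law--Reading flips are those of types \textup{(F1)} and \textup{(F2)}.
\end{proposition}

\begin{proof}
Let $e$ be an edge not on the boundary. By symmetry, we may assume that it is vertical.

Suppose first that $e$ does not cross the diagonal. Applying a half-turn if necessary, we may assume that $e$ joins a node $i$ of $U$ to its right child $c$. The edge is matched at $c$, and it is unmatched at $i$ exactly when $i$ is the left child of some node $j$. In that case, flipping $e$ prolongs the top side of rectangle $c$ to the right side of rectangle $j$. This rotates $i$ in $U$ and leaves $L$ unchanged. The rotation is long since $i<c<j$, and every long rotation arises in this way, up to symmetry.

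Suppose now that $e$ crosses the diagonal, between rectangles $i$ and $i+1$. Its upper endpoint $v$ is node $i$ of $U$, which has no right child. Its lower endpoint is node $i+1$ of $L$, which has no left child. Hence $e$ is unmatched at $v$ exactly when $i$ is the left child of $i+1$ in $U$. Likewise, it is unmatched at its lower endpoint exactly when $i+1$ is the right child of $i$ in $L$. If both conditions hold, the simple flip of $e$ performs the short rotation in both trees.

In the remaining case, we may assume that $e$ is matched only at $v$, so that $i$ is a right child in $U$. Deleting $e$ and prolonging the top side of rectangle $i$ turns $v$ into a $\bot$. It also creates a vertex $v'$ of shape $\dashv$ on the right side of rectangle $i+1$. Condition (D) holds on the horizontal segment through $v$ exactly when that segment has no $\top$, that is, when $i$ has no left child in $U$. On the right side of rectangle $i+1$, condition (D) requires $v'$ to be the first vertex below the north-east corner. This is the case in a diagonal drawing, since $v'$ lies above the diagonal.

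Therefore $e$ can be flipped exactly when $i$ is a leaf of $U$, in which case its parent is $i-1$. The flip deletes this leaf from $U$, and inserts $v'$ as the right child of the former node $i+1$. This is the inverse of a right shift at $i$. In $L$, it suppresses the lower endpoint of $e$, and attaches $v$ as a leaf which is a right child. This is a right shift at $i$. The other operations of type (F3) are the images of this one under the symmetries.
\end{proof}

\begin{example}
Let $n=3$, and denote twin pairs by height functions. The graph $\cG_3$ is the hexagon $123$, $213$, $312$, $321$, $231$, $132$. Flips of type (F3) join $213$ to $231$, and $132$ to $312$.
\end{example}

\section{Upper bounds on the diameters}\label{section:upper}

We now construct short paths between twin pairs. We move each pair to one whose gaps alternate in orientation, since the two trees of such a pair can be rearranged independently.

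\subsection{Marked nodes and weights}

Let $B$ be either the set of odd elements or the set of even elements of $[n]$, and let $\overline B=[n]\setminus B$. In a twin pair $X=(U,L)$, we \emph{mark} the nodes of $U$ that lie in $B$, and the nodes of $L$ that lie in $\overline B$. The numbers $0$ and $n+1$ are never marked. When the tree is clear from context, we write $\chi(v)=\ind{v\text{ is marked}}$.

A gap has exactly one marked end in each tree. We call it \emph{wrong} if its marked end is an ancestor of its other end. By the twin condition, this holds in $U$ if and only if it holds in $L$. Let $w_B(X)$ be the number of wrong gaps.

Give a frame the weight $0$, $1$, $\frac32$ or $\frac52$ according as it has $0$, $1$, $2$ or $3$ marked entries. For $T\in\{U,L\}$, let $\Phi(T)$ be the total weight of the frames of $T$, minus the number of its marked nodes. We set
\[
\Theta_B(X)=\Phi(U)+\Phi(L)-w_B(X).
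\]
These definitions respect the symmetries of twin pairs, provided that the marks are carried along with the nodes. We omit the subscript $B$ while it is fixed. Weights on triangles are a known tool for lower bounds on rotation distance \cite{MathieuThurston,STT}; the weights above will be used to choose flips.

\begin{lemma}\label{lemma:rotation_weight}
Let $k$ be a node other than the root, with frame $(u,k,v)$. Let $z$ be the entry of the frame of its parent that differs from $u$ and $v$. Then rotating $k$ changes $\Phi$ by
\[
\sgn\bigl(\chi(k)+\chi(z)-\chi(u)-\chi(v)\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:frames}, the frames with entries $\{u,v,k\}$ and $\{u,v,z\}$ are replaced by those with entries $\{k,z,u\}$ and $\{k,z,v\}$. Consider the pair $(\chi(u)+\chi(v),\chi(k)+\chi(z))$. If its coordinates are equal, the total weight does not change. If it is $(1,0)$, $(2,0)$ or $(2,1)$, the weight of the two frames goes from $2$ to $1$, from $3$ to $2$, or from $4$ to $3$, respectively. The other cases are the reverses of these.
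\end{proof}

\begin{lemma}\label{lemma:sum}
For every twin pair $X$, we have
\[
w_B(X)+w_{\overline B}(X)=n-1\quad\text{and}\quad \Theta_B(X)+\Theta_{\overline B}(X)\leq 2n-3 .
\]
\end{lemma}

\begin{proof}
Each gap is wrong for exactly one of $B$ and $\overline B$, which gives the equality.

Add the two weights that a frame receives. The sum is $\frac52$ if all its entries lie in $[n]$. It is at most $2$ if exactly two entries do, as for a child of the root, and it is $1$ for the root. Each node is marked for exactly one of $B$ and $\overline B$. Hence the two values of $\Phi(T)$ add up to at most $1+2+\frac52(n-2)-n=\frac32n-2$. Adding over both trees and subtracting $n-1$ gives the inequality.
\end{proof}

\begin{lemma}\label{lemma:alternating}
If $X$ and $Y$ have no wrong gaps with respect to the same set $B$, then $\Theta(X)=\Theta(Y)=0$, and their distance in $\cG_n$ is at most $2n-4$.
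\end{lemma}

\begin{proof}
A pair has no wrong gaps exactly when all its marked nodes are leaves. In that case no outer entry of a frame is marked, so $\Theta$ vanishes.

A tree whose marked nodes are leaves is determined by the binary search tree formed by its $N\geq1$ unmarked nodes. Rotations of this smaller tree are long rotations of the whole tree, since unmarked nodes have the same parity, and they keep the marked nodes as leaves. Any two binary search trees on $N$ nodes are at most $2N-2$ rotations apart \cite{CulikWood}, because each can be turned into a path by lengthening its left spine one node at a time. The values of $N$ for $U$ and $L$ add up to $n$.
\end{proof}

\subsection{Stuck pairs}

We next examine what can prevent a Law--Reading flip from decreasing $\Theta$. We give the definitions for a gap whose marked end is the smaller one, and extend them to the other case by mirroring.

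\begin{definition}\label{def:closed}
Let $g=\{i,i+1\}$ be a wrong gap, and let $T$ be the tree in which $i$ is marked. Let $(a,i,b)$ be the frame of $i$ in $T$. We say that $g$ is
\begin{enumerate}[(i)]
\item \emph{closed} in $T$ if $i+1$ is a child of $i$;
\item \emph{anchored} in $T$, at $b$, if it is closed in $T$ and $b$ is marked;
\item \emph{leaning} in $T$ if $a$ is marked and $b$ is unmarked.
\end{enumerate}
\end{definition}

A gap cannot be both anchored and leaning in the same tree. If $g$ is leaning in $T$, then $a\leq i-2$, so $i$ has two children in $T$. In that case the other gap containing $i$ is also wrong, and we denote it by $g^+$.

If $g$ is closed in $T$, then by Lemma~\ref{lemma:rotation_weight} the short rotation at $g$ changes $\Phi(T)$ by $\sgn(\chi(a)-1-\chi(b))$. This is $0$ if $g$ is leaning in $T$, and $-1$ otherwise. Since the gap ceases to be wrong, we obtain:

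\begin{lemma}\label{lemma:simple}
Let $g$ be a wrong gap that is closed in both trees and leaning in exactly $\ell$ of them. Then the flip of type \textup{(F2)} at $g$ changes $\Theta$ by $\ell-1$.
\end{lemma}

Suppose instead that $g$ is not closed in $T$, with the notation of Definition~\ref{def:closed}. List the left spine of the right subtree of $i$ as
\[
i+1=c_0<c_1<\dots<c_{r-1},\qquad\text{where } r\geq 2,
\]
and put $c_r=b$ and $c_{r+1}=a$. We call $c_0,\dots,c_{r+1}$ the \emph{fan} of $g$ in $T$. For $1\leq s\leq r$, the frame of $c_{s-1}$ is $(i,c_{s-1},c_s)$. By Lemma~\ref{lemma:rotation_weight}, rotating $c_{s-1}$ changes $\Phi(T)$ by
\begin{equation}\label{eq:fan}
\sgn\bigl(\chi(c_{s-1})+\chi(c_{s+1})-1-\chi(c_s)\bigr).
\end{equation}
This rotation is short only if $s<r$ and $c_s=c_{s-1}+1$. In particular, it is long whenever $\chi(c_{s-1})=\chi(c_s)$.

\begin{definition}
A twin pair is \emph{stuck} if it has a wrong gap, but $\Theta$ is decreased neither by a flip of type (F1) nor by a flip of type (F2) at a wrong gap.
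\end{definition}

\begin{example}
The pair with height function $4132$ is stuck for $B=\{1,3\}$. Its Law--Reading flips are the rotation of $3$ in $U$, the rotation of $4$ in $L$, and the flip at the gap $\{3,4\}$. None of them changes $\Theta$.
\end{example}

\begin{lemma}\label{lemma:stuck}
Let $X$ be a stuck pair, with a chosen height function. Let $g=\{i,i+1\}$ be a wrong gap, and let $T$ be the tree in which $i$ is marked.
\begin{enumerate}[(i)]
\item If $g$ is closed in both trees, then it is leaning in one of them.
\item If $g$ is leaning in $T$, then $g^+$ is anchored in $T$.
\item If $g$ is not closed in $T$, then one of the terms $c_1,\dots,c_r$ of its fan is marked. Moreover, whenever $1\leq s\leq r$, with $c_s$ marked and $c_{s-1}$ unmarked, the set $\{c_{s-1},c_s\}$ is a wrong gap, shorter than $g$ and anchored in $T$ at $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lemma:simple}.

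For (ii), let $(a,i,b)$ be the frame of $i$, and let $k$ be its left child. The frame of $k$ is $(a,k,i)$, so rotating $k$ changes $\Phi(T)$ by $\sgn(\chi(k)-2)=-1$. As $X$ is stuck, this rotation is short. Thus $k=i-1$, and $g^+$ is anchored at $a$.

For (iii), if $c_1,\dots,c_r$ were all unmarked, then the rotation of $c_0$ would be long and would decrease $\Phi(T)$, by \eqref{eq:fan}. Now let $c_s$ be marked and $c_{s-1}$ unmarked. Rotating $c_{s-1}$ decreases $\Phi(T)$, so this rotation is short. Hence $s<r$, and $\{c_{s-1},c_s\}$ is a wrong gap anchored at $i$. It is shorter than $g$, because the heights are strictly monotone along the path $c_0,\dots,c_{r-1},i$.
\end{proof}

\subsection{The case of all flips}

In $\cF_n$, a stuck pair presents no obstacle:

\begin{proposition}\label{prop:unstuck}
Every stuck pair admits a flip of type \textup{(F3)} that decreases $\Theta$ by at least $1$.
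\end{proposition}

\begin{proof}
Choose a height function and a shortest wrong gap $g$. By Lemma~\ref{lemma:stuck}(iii) and its mirror image, $g$ is closed in both trees. Hence it is leaning in one of them. By symmetry, assume that $g=\{i,i+1\}$ is leaning in $U$, with $i$ marked in $U$.

By Lemma~\ref{lemma:stuck}(ii), the children of $i$ in $U$ are $i-1$ and $i+1$. In $L$, the node $i$ is then a leaf, and it is the left child of $i+1$ because $g$ is closed. We may therefore apply the left shift at $i$ to $U$, and the inverse of the left shift at $i$ to $L$.

In $U$, only three frames change:
\[
(a,i-1,i),\ (a,i,b),\ (i,i+1,b)\quad\longmapsto\quad (a,i-1,b),\ (i-1,i,i+1),\ (i-1,i+1,b).
\]
The marked entries here are $a$ and $i$. The total weight goes from $\frac32+\frac32+1$ to $1+1+0$, so $\Phi(U)$ decreases by $2$.

In $L$, the nodes $i-1$ and $i+1$ are marked and $i$ is not. Let $(a',i-1,b')$ be the frame of $i-1$. The frame $(i-1,i,i+1)$, of weight $\frac32$, disappears, and the frame $(a',i-1,i)$, of weight at most $\frac32$, appears. Every other change to the set of frames replaces the entry $i-1$ by $i$, which lowers a weight by at least $\frac12$. There are at least two such changes, namely in $(a',i-1,b')$ and in the frame of $i+1$. So $\Phi(L)$ decreases by at least $1$.

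Exactly two gaps change orientation, and both cease to be wrong. Thus $\Theta$ changes by at most $-2-1+2=-1$.
\end{proof}

\begin{theorem}\label{theorem:upperF}
The diameter of $\cF_n$ is at most $4n-7$.
\end{theorem}

\begin{proof}
A twin pair with a wrong gap admits a flip that decreases $\Theta$ by at least $1$, whether or not it is stuck. There are finitely many twin pairs, so repeating this step leads to a pair with no wrong gaps, where $\Theta=0$. Starting from $X$, this takes at most $\Theta_B(X)$ flips.

By Lemma~\ref{lemma:alternating}, the distance between $X$ and $Y$ is therefore at most $\Theta_B(X)+\Theta_B(Y)+2n-4$. By Lemma~\ref{lemma:sum}, one of the two choices of $B$ has $\Theta_B(X)+\Theta_B(Y)\leq 2n-3$.
\end{proof}

\subsection{The case of Law--Reading flips}

In $\cG_n$, leaving a stuck pair costs an extra flip. We show that each extra flip can be charged to two wrong gaps.

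Two wrong gaps with a common end $v$ are \emph{linked} if, in the tree where $v$ is marked, the frame of $v$ has a marked outer entry. Let $\Lambda_B(X)$ be the largest size of a matching in the graph whose vertices are the wrong gaps and whose edges are the links. Then $0\leq\Lambda_B(X)\leq w_B(X)/2$.

\begin{lemma}\label{lemma:links}
No link is created by a flip of type \textup{(F2)} at a wrong gap, or by a flip of type \textup{(F1)} that decreases $\Theta$.
\end{lemma}

\begin{proof}
A flip of the first kind changes only the frames of the ends of a gap, and that gap ceases to be wrong.

For the second kind, let $v$ be a marked node whose frame has unmarked outer entries. By Lemma~\ref{lemma:rotation_weight}, rotating $v$ cannot decrease $\Phi$. Rotating a child $k$ of $v$ decreases $\Phi$ only if $k$ is unmarked. In that case $k$ replaces one outer entry of the frame of $v$, and both outer entries remain unmarked.
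\end{proof}

\begin{proposition}\label{prop:unstuckLR}
From every stuck pair there is, for some $\ell\geq1$, a sequence of $\ell$ Law--Reading flips that decreases $\Theta+\Lambda$ by at least $\ell$.
\end{proposition}

\begin{proof}
Choose a height function. Call a wrong gap $h$ \emph{passive} if it is leaning in one tree and closed in the other. By Lemma~\ref{lemma:parent}, such a gap is shorter than $h^+$. Furthermore, the common end of $h$ and $h^+$ is a leaf of the second tree, so $h$ is anchored in that tree at the other end of $h^+$. It is not anchored in the tree in which it is leaning.

A longest wrong gap is therefore not passive. Let $g$ be a shortest wrong gap that is not passive.

\smallskip
\emph{Claim.} Let $\{j,j+1\}$ be a wrong gap no longer than $g$, and suppose that it is not closed in the tree $T$ in which $j$ is marked. Then its fan has $c_1=j+2$, and the marked terms among $c_1,\dots,c_r$ are $c_1,\dots,c_t$ for some $t\geq1$. Moreover, $\{j+1,j+2\}$ is a wrong gap, shorter than $g$, which is anchored in $T$ and leaning in the other tree.

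\smallskip
Indeed, by Lemma~\ref{lemma:stuck}(iii), there is an index $1\leq s\leq r$ with $c_s$ marked and $c_{s-1}$ unmarked. For any such index, $h=\{c_{s-1},c_s\}$ is a wrong gap shorter than $g$, so it is passive. As $h$ is anchored in $T$ at $j$, it is leaning in the other tree, and $j$ is an end of $h^+$. Hence $c_{s-1}=j+1$, that is, $s=1$. This proves the claim.

\smallskip
By Lemma~\ref{lemma:stuck}(i), a wrong gap closed in both trees is passive. So, by symmetry, we may assume that $g=\{i,i+1\}$ is not closed in $U$, with $i$ marked in $U$. Apply the claim to $g$, and let $c_0,\dots,c_{r+1}$ and $t$ be as given there. The gap $g'=\{i+1,i+2\}$ is anchored in $U$ and leaning in $L$. Hence $g$ and $g'$ are linked, and $g$ is anchored in $L$ by Lemma~\ref{lemma:stuck}(ii).

We will give a sequence of flips in which the first leaves $\Theta$ unchanged and each of the others decreases it by $1$. At its end there will be no new links, and no link will involve $g$ or $g'$. A matching of the remaining links can then be extended by the old link between $g$ and $g'$. So $\Lambda$ decreases by at least $1$, as required.

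\smallskip
\emph{Case $t=1$.} Here $c_2,\dots,c_r$ are unmarked. So is $c_{r+1}$, since otherwise $g$ would be leaning in $U$ and closed in $L$, and hence passive. If $r\geq3$, the rotation of $c_2$ would be long and would decrease $\Phi(U)$, by \eqref{eq:fan}. Hence $r=2$, and $i+2$ is the right child of $i$ in $U$.

Rotate $i+2$ in $U$. This rotation is long, and it does not change $\Theta$, by \eqref{eq:fan}. Now $g$ is anchored in $U$ at $i+2$, and is still anchored in $L$. By Lemma~\ref{lemma:simple}, the flip at $g$ decreases $\Theta$ by $1$.

The two flips change only frames of $i$, $i+1$ and $i+2$. The gap $g$ is no longer wrong, so there is no link at $i$ or $i+1$. The frame of $i+2$ in $U$ is now $(c_3,i+2,c_2)$, whose outer entries are unmarked, so there is no link at $i+2$ either.

\smallskip
\emph{Case $t\geq2$.} The rotation of $c_{t-1}$ is long, and it changes $\Phi(U)$ by $\sgn(\chi(c_{t+1})-1)$. As the pair is stuck, $c_{t+1}$ is marked. Hence $t=r$, and all of $c_1,\dots,c_{r+1}$ are marked.

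If $g'$ were not closed in $L$, the claim applied to $g'$ would show that $\{i+2,i+3\}$ is leaning in $U$. This is impossible, since the frame of $i+2$ in $U$ is $(i,i+2,c_2)$ and $c_2$ is marked. Thus $g'$ is closed in both trees. We perform the flip at $g'$, which does not change $\Theta$, by Lemma~\ref{lemma:simple}.

The left spine of the right subtree of $i$ in $U$ now consists of $i+1$ and $c_2,\dots,c_{r-1}$. Rotate $i+1$ successively over each of these $r-2$ nodes. By Lemma~\ref{lemma:rotation_weight}, each of these long rotations decreases $\Theta$ by $1$. Now $g$ is anchored in $U$ at $c_r$. It is still anchored in $L$, where $i$ has kept its parent and its frame. So the flip at $g$ decreases $\Theta$ by $1$.

Neither $g$ nor $g'$ is now wrong, and by Lemma~\ref{lemma:links} no link has been created.
\end{proof}

\begin{theorem}\label{theorem:upperG}
The diameter of $\cG_n$ is at most $(9n-15)/2$.
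\end{theorem}

\begin{proof}
If a pair has a wrong gap and is not stuck, then one Law--Reading flip decreases $\Theta+\Lambda$ by at least $1$, by Lemma~\ref{lemma:links}. Together with Proposition~\ref{prop:unstuckLR}, this shows that at most $\Theta_B(X)+\Lambda_B(X)$ such flips lead from $X$ to a pair with no wrong gaps.

By Lemma~\ref{lemma:sum}, the two values of this bound add up to at most $2n-3+(n-1)/2$. Choosing $B$ as in the proof of Theorem~\ref{theorem:upperF}, and adding the $2n-4$ flips of Lemma~\ref{lemma:alternating}, gives the result.
\end{proof}

\section{Lower bounds on the diameters}\label{section:lower}

We now construct a function on twin pairs that changes by at most $2$ under every flip, and then find two pairs on which its values differ by $8n-O(\sqrt n)$.

\subsection{A potential function on twin pairs}

Partition $[n]$ into intervals, called \emph{blocks}, so that every block other than the first and the last has at least two elements. Let $\eps_1,\dots,\eps_n\in\{1,-1\}$ be constant on each block and opposite on consecutive blocks. Put $\eta_i=\eps_i$ if $i-4,\dots,i+4$ all lie in one block, and $\eta_i=0$ for all other integers $i$. For a tree $T$, define
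\begin{align*}
S(T)&=\sum_{i=1}^n \eta_i\bigl(\ind{\rho_T(i)\geq2}-\ind{\lambda_T(i)\geq2}\bigr),\\
A(T)&=\sum_{\substack{\{u,v\}\text{ an edge of }T\\ u<v}}\frac{\eps_u-\eps_v}{2}.
\end{align*}
Let $P(T)=S(T)+A(T)$ and, for a twin pair, let
\[
Q(U,L)=P(U)-P(L).
\]
The term $A$ is a signed count of alternations between two classes of nodes. Counting alternations in order to bound numbers of rotations goes back to Wilber \cite{Wilber}; see also \cite{CLP}.

Swapping the two trees negates $Q$. So does mirroring the trees together with the signed blocks. Below, $\Delta$ denotes the value of a function after an operation minus its value before.

\begin{lemma}\label{lemma:P_rotation}
Let $i$ be the left child of $j$ in $T$, and rotate $i$. Then $|\Delta P|\leq2$. Furthermore, if $j=i+1$, then
\begin{enumerate}[(i)]
\item $|\Delta P|\leq1$ when $\eps_i\neq\eps_j$;
\item $|\Delta P|\leq\ind{\lambda_T(i)\geq1}+\ind{\rho_T(j)\geq1}$ when $\eps_i=\eps_j$.
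\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=\lambda_T(i)$, $\mu=j-i-1$ and $\gamma=\rho_T(j)$. Only two subtree sizes change: $\rho(i)$ goes from $\mu$ to $\mu+1+\gamma$, and $\lambda(j)$ goes from $\mu+1+\alpha$ to $\mu$. Hence
\[
\Delta S=\begin{cases}
\eta_i\,\ind{\gamma\geq1}+\eta_j\,\ind{\alpha\geq1}&\text{if }\mu=0,\\
\eta_i+\eta_j&\text{if }\mu=1,\\
0&\text{if }\mu\geq2.
\end{cases}
\]

At most two edges change. The edge from the parent of $j$, if there is one, now ends at $i$. If $\mu\geq1$, the right child $c$ of $i$ becomes a child of $j$. Thus, for some $\theta\in\{-1,0,1\}$,
\[
\Delta A=\theta\,\frac{\eps_i-\eps_j}{2}+\Bigl(\eps_c-\frac{\eps_i+\eps_j}{2}\Bigr),
\]
where the second term is absent if $\mu=0$. If $\eps_i=\eps_j$, the first term vanishes and the second has absolute value at most $2$. Otherwise each term has absolute value at most $1$. So $|\Delta A|\leq2$.

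If $\Delta S\neq0$, then $j\leq i+2$ and one of $\eta_i$ and $\eta_j$ is non-zero. Then $i,\dots,j$ lie in one block, and $\Delta A=0$. Therefore $|\Delta P|\leq2$ in all cases.

Finally, let $\mu=0$. If $\eps_i\neq\eps_j$, then $\Delta S=0$ and $|\Delta A|\leq1$. If $\eps_i=\eps_j$, then $\Delta A=0$. This gives (i) and (ii).
\end{proof}

\begin{lemma}\label{lemma:P_shift}
Apply the right shift at $i$ to a tree $T$. Let $\sigma$ be $1$ if $i-2$ lies on the right spine of the left subtree of $i$ in $T$, and $0$ otherwise. Then $|\Delta A|\leq1$, with $\Delta A=0$ if $i-1$, $i$ and $i+1$ lie in one block. Moreover,
\[
\Delta S=\sigma(\eta_{i-2}+\eta_i)-\eta_{i+1}+\eta_i\bigl(\ind{\lambda_T(i-1)\geq1}-\ind{\rho_T(i+1)\geq1}\bigr).
\]
\end{lemma}

\begin{proof}
The edge from $i$ to its left child is moved to $i+1$, and the edge $\{i,i+1\}$ is deleted. The effects of these two changes on $A$ cancel. In addition, the edge from the parent of $i$, if there is one, is moved to $i+1$, and the edge $\{i-1,i\}$ is created. So, for some $\theta\in\{-1,0,1\}$,
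\[
\Delta A=\theta\,\frac{\eps_i-\eps_{i+1}}{2}+\frac{\eps_{i-1}-\eps_i}{2}.
\]
Since $1<i<n$, the set $\{i\}$ is not a block, and at most one of the terms is non-zero. This proves the statements about $A$.

Put $\alpha=\lambda_T(i)\geq1$ and $\gamma=\rho_T(i+1)$. The subtree sizes $(\lambda,\rho)$ of $i$ go from $(\alpha,\gamma+1)$ to $(0,0)$, and those of $i+1$ go from $(0,\gamma)$ to $(\alpha+1,\gamma)$. For a node $c$ on the right spine of the left subtree of $i$, the size $\rho(c)$ goes from $i-1-c$ to $i-c$. This affects $S$ only if $c=i-2$. No other size changes, so
\[
\Delta S=\eta_i\bigl(\ind{\alpha\geq2}-\ind{\gamma\geq1}\bigr)-\eta_{i+1}+\sigma\eta_{i-2}.
\]
We have $\alpha\geq2$ exactly when $i-2$ lies in the left subtree of $i$. In that case, it either lies on the right spine of this subtree or is a descendant of $i-1$, but not both. Hence
\begin{equation}\label{eq:sigma}
\ind{\alpha\geq2}=\sigma+\ind{\lambda_T(i-1)\geq1},
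\end{equation}
and the formula follows.
\end{proof}

A flip of type (F2) or (F3) can change $P$ in both trees. The twin condition prevents the two changes from adding up to more than $2$:

\begin{proposition}\label{prop:lipschitz}
Every flip changes $Q$ by at most $2$ in absolute value.
\end{proposition}

\begin{proof}
For type (F1), this is Lemma~\ref{lemma:P_rotation}.

Consider a flip of type (F2) at $\{i,i+1\}$. If $\eps_i\neq\eps_{i+1}$, we apply Lemma~\ref{lemma:P_rotation}(i) to both trees. Otherwise we apply Lemma~\ref{lemma:P_rotation}(ii). The rotations do not affect whether $i$ has a left child, or whether $i+1$ has a right child. Each of these holds in at most one tree of a twin pair, so the two bounds add up to at most $2$.

For type (F3), we may assume by symmetry that $U$ undergoes the right shift at $i$, and $L$ its inverse. Then $\Delta Q$ is the sum of the changes in $P$ under two right shifts at $i$: one starting at $U$, and one ending at $L$. If $\eta_{i-2}=\eta_i=\eta_{i+1}=0$, then each change has absolute value at most $1$, by Lemma~\ref{lemma:P_shift}.

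Otherwise, $i-2,\dots,i+2$ lie in one block, so $3\leq i\leq n-2$ and neither shift changes $A$. A right shift at $i$ does not affect whether $i-1$ has a left child, or whether $i+1$ has a right child. By the twin condition, each of these holds for exactly one of the two shifts. The last terms of the formula for $\Delta S$ therefore cancel in the sum. Writing $\sigma$ and $\sigma'$ for the two values of $\sigma$, we get
\[
\Delta Q=(\sigma+\sigma')(\eta_{i-2}+\eta_i)-2\eta_{i+1}.
\]
By \eqref{eq:sigma}, the value of $\sigma$ is $0$ for the shift in which $i-1$ has a left child, so $\sigma+\sigma'\leq1$. Each of $\eta_{i-2}$, $\eta_i$ and $\eta_{i+1}$ is either $0$ or $\eps_i$. Thus $\eps_i\Delta Q$ is the difference of two numbers between $0$ and $2$.
\end{proof}

\subsection{Two distant twin pairs}

We apply the previous result to a twin pair and to the pair obtained by swapping its trees. These trees consist of long zigzags, a shape that is also used in the lower bounds for associahedra \cite{Dehornoy,Pournin}.

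\begin{theorem}\label{theorem:lower}
The diameter of $\cF_n$ is at least $4n-34\sqrt n-36$.
\end{theorem}

\begin{proof}
Let $m=\lceil\sqrt{2n}\,\rceil$ and $k=\lceil n/m\rceil$. Divide $[n]$ into $k$ blocks, numbered from the left, all of size $m$ except possibly the last. Let $\eps$ be $1$ on the odd-numbered blocks and $-1$ on the even-numbered ones.

Give the nodes of each odd block the heights $2m-1,2m-3,\dots,1$, and those of each even block the heights $2,4,\dots,2m$, stopping when node $n$ is reached. Break ties by a small perturbation, which we suppress from the notation. Call the resulting sequence $x$, and let $U=\decr(x)$ and $L=\incr(x)$.

Suppose that $\eta_i=1$. Then $x$ is decreasing on $i-2,\dots,i+2$, so
\[
\lambda_U(i)=\rho_L(i)=0,\qquad \rho_U(i)\geq2,\qquad \lambda_L(i)\geq2 .
\]
If $\eta_i=-1$, the same holds with $\lambda$ and $\rho$ exchanged. At most eight nodes of each block have $\eta_i=0$, so $S(U)=-S(L)\geq n-8k$.

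Call a node \emph{inner} if it lies in one of the blocks $2,\dots,k-2$, and is neither the first nor the last node of its block. At most $3m+2k$ nodes are not inner. An inner node of height $h$ has neighbours of heights $h-2$ and $h+2$, while both adjacent blocks contain the heights $h-1$ and $h+1$.

The parent of such a node in $U$ therefore has height $h+1$. It lies in the next block if the node is in an odd block, and in the previous block otherwise. In both cases, the edge to the parent contributes $1$ to $A(U)$. The parent in $L$ has height $h-1$ and lies in the other adjacent block, so that edge contributes $-1$ to $A(L)$. Every remaining edge contributes at most $1$ in absolute value. Hence $A(U)$ and $-A(L)$ are both at least $n-2(3m+2k)$.

It follows that $Q(U,L)\geq4n-12m-24k$. Since $Q(L,U)=-Q(U,L)$, Proposition~\ref{prop:lipschitz} shows that the distance between $(U,L)$ and $(L,U)$ is at least $Q(U,L)$. Finally, $m\leq\sqrt{2n}+1$ and $k\leq\sqrt{n/2}+1$, so
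\[
12m+24k\leq24\sqrt{2n}+36\leq34\sqrt n+36.\qedhere
\]
\end{proof}

\begin{remark}
By Lemma~\ref{lemma:P_rotation}, the trees $U$ and $L$ in this proof are at rotation distance $2n-O(\sqrt n)$. This recovers the bound of Dehornoy \cite{Dehornoy} for associahedra, with a worse constant in the error term.
\end{remark}

\section{Diameters of flip graphs and rectangulotopes}\label{section:diameters}

Theorems~\ref{theorem:upperF} and \ref{theorem:lower} together give the main result:

\begin{theorem}\label{theorem:main}
For every $n\geq2$, the flip graph $\cF_n$ of diagonal rectangulations with $n$ rectangles satisfies
\[
4n-34\sqrt n-36\;\leq\;\diam\cF_n\;\leq\;4n-7 .
\]
In particular, $(\diam\cF_n)/n$ tends to $4$.
\end{theorem}

Since $\cG_n$ is a spanning subgraph of $\cF_n$, the lower bound applies to it as well. With Theorem~\ref{theorem:upperG}, we obtain:

\begin{corollary}\label{cor:weak}
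For every $n\geq2$, the graph $\cG_n$ of the weak rectangulotope satisfies
\[
4n-34\sqrt n-36\;\leq\;\diam\cG_n\;\leq\;\frac{9n-15}{2}.
\]
\end{corollary}

On a diagonal set of $p$ points, the flip and rotate operations of \cite{Ackerman} are the Law--Reading flips of rectangulations with $p+1$ rectangles \cite[Section~1.3]{CSS}. The bound $11p$ of \cite{Ackerman} can thus be replaced by the following:

\begin{corollary}\label{cor:points}
The flip diameter of a diagonal set of $p\geq1$ points is at least $4p-O(\sqrt p)$ and at most $9p/2-3$.
\end{corollary}

Table~\ref{table:bounds} lists the leading terms of our bounds next to the upper bound of \cite{Ackerman}.

\begin{table}[ht]
\caption{Leading terms of the bounds on the diameters.}
\label{table:bounds}
\begin{tabular}{c|cccc}
\toprule
\textbf{Graph} & \textbf{Lower} & \textbf{Upper} & \textbf{Upper in \cite{Ackerman}} & \textbf{Result}\\
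\midrule
$\cF_n$ & $4n$ & $4n$ & $11n$ & Theorem~\ref{theorem:main}\\
$\cG_n$ & $4n$ & $9n/2$ & $11n$ & Corollary~\ref{cor:weak}\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
We do not know whether $\diam\cG_n=4n+o(n)$. The common end of two linked gaps has two children in one of the trees. Hence the proof of Theorem~\ref{theorem:upperG} gives the bound $4n+o(n)$ for any two twin pairs with $o(n)$ such nodes. A lower bound with a larger leading constant would require trees with linearly many leaves.
\end{remark}

\end{document}
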